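\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Ground State and the Limit Cycle of AdS-Sliced Flavor Branes in AdS and Janus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study probe D7 branes with $AdS_4\times S^3$ symmetry and no worldvolume flux, in $AdS_5\times S^5$ and in every regular non-supersymmetric Janus background of Bak, Gutperle and Hirano. For any quark masses on the two boundary half-spaces, we prove that the renormalized action has a unique minimizer up to chiral rotations. It is always a pair of disconnected branes. It depends analytically on the masses when they are non-zero, and it has a non-zero condensate at zero mass. Chiral symmetry is therefore broken in the ground state, and no phase transition occurs. We also classify the continuous branes of constant chiral phase. Their sources and vevs fill exactly the interior of a closed curve, whose area is $4/3$ in undeformed AdS. This proves the mass cap seen numerically by Clark, Crossette, Newman and Rommal, and it excludes the additional heavy solutions they conjectured within their ansatz. The disconnected branes approach the same curve from outside and have no limit point. They include a massless solution with $n$ nodes for every $n$, ending at a distance $r_n$ from the throat with $\log(1/r_n)$ of order $3^n$. No numerical input is used.
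\end{abstract}

\maketitle

\section{Introduction}

Quarks enter the AdS/CFT correspondence \cite{adscft} through probe D7 branes \cite{kk}. An interface enters when the dilaton varies from one $AdS_4$ slice of the bulk to the next. This is the Janus solution \cite{janus,fakesg}, whose dual is $\mathcal N=4$ super Yang-Mills with different couplings on two half-spaces, or equivalently on two copies of $AdS_4$ \cite{janusdual}.

Clark, Crossette, Newman and Rommal \cite{ccnr} combined these constructions. They numerically found ``disconnected'' branes, which end in the bulk, and ``continuous'' branes, which join the two boundaries. Both classes contained solutions with a vev at zero mass. In undeformed AdS the mass of a continuous brane appeared to be capped near $0.551$, and the disconnected branes appeared to approach a limit point. These authors did not compare free energies, and they suggested that a further class of heavy continuous branes had been missed.

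In undeformed AdS the first massless disconnected brane had been found numerically by Ghoroku, Ishihara and Nakamura \cite{gin}. They argued that it is preferred because the action of the chirally symmetric brane diverges. That divergence comes from the volume near the second boundary and is removed by counterterms, so the finite parts remain to be compared. Karch, Robinson and Uhlemann \cite{kru} later obtained closed-form supersymmetric embeddings in the same slicing. Those carry worldvolume flux and solve different equations. In another system, D5 branes in global AdS with a magnetic field, Filev \cite{filev} numerically observed folded branes whose condensate curve approaches a loop. We will prove that such a loop occurs here.

We settle the questions of \cite{ccnr} analytically, for all values of the Janus parameter at once. Section \ref{sec:branes} classifies the solutions and explains the mass cap (Results 1 and 2). Section \ref{sec:ground} finds the ground state (Result 3).

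\section{Review of the Janus Background}

\subsection{Coordinates}

We set the AdS radius to one and write the Einstein frame metric as
\begin{equation}
ds^2=dr^2+f(r)\,ds^2_{AdS_4}+d\psi^2+\sin^2\psi\,d\theta^2+\cos^2\psi\,d\Omega_3^2,\qquad f=e^{2A}.
\end{equation}
The coordinate $\mu$ of \cite{janus,ccnr} is given by $dr=\sqrt f\,d\mu$. With primes denoting $d/dr$, the Janus equations are
\begin{equation}\label{bg}
\phi'=\frac{c_0}{f^2},\qquad A'^2=1-\frac1f+\frac{\phi'^2}{24},\qquad A''=\frac1f-\frac{\phi'^2}{6}.
\end{equation}
We assume throughout that $c_0^2<81/32$, the range in which the geometry is regular and has two AdS boundaries, at $r=\pm\infty$. Undeformed AdS is the case $c_0=0$, $f=\cosh^2r$.

The minimum $f_0$ of $f$ is the largest root of $f^3(1-f)=c_0^2/24$, so $f_0>3/4$. It follows that everywhere
\begin{equation}\label{bgbounds}
\phi'^2<8,\qquad f\phi'^2<6,\qquad A''>0 .
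\end{equation}

\subsection{Two Identities}

The brane will see the background through
\begin{equation}
w=e^{\phi}f^2,\qquad h=\frac{w'}{w}=4A'+\phi' .
\end{equation}
Reference \cite{ccnr} uses $e^{-\phi}$, which amounts to $c_0\to-c_0$. We allow both signs of $c_0$. The reflection $r\to-r$, $c_0\to-c_0$ then turns each statement about the right boundary into one about the left.

From \eqref{bg} we find
\begin{equation}
h'=4+4A'^2-\tfrac12h^2,\qquad (wh')'=8wA'A'' .
\end{equation}
By \eqref{bgbounds}, $wh'$ is smallest where $A'=0$, and there $h'=4-\phi'^2/2>0$. Hence
\begin{equation}\label{convex}
h'>0\quad\text{everywhere.}
\end{equation}
So $h$ increases from $-4$ to $4$ with bounded derivative. We call its zero the \emph{throat} and place it at $r=0$.

The second identity, also a direct consequence of \eqref{bg}, is
\begin{equation}\label{riccati}
q'=q^2-hq+3-\tfrac18\phi'^2,\qquad q\equiv3A'+\tfrac12\phi' .
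\end{equation}

\section{Probe D7 Branes in Janus Slicing}\label{sec:branes}

A brane wrapping $AdS_4\times S^3$ is a curve in $(r,\psi,\theta)$. As usual for invariant submanifolds \cite{hl}, its DBI action per unit volume is a weighted length,
\begin{equation}\label{action}
S=\int wC\sqrt{dr^2+d\psi^2+\sin^2\psi\,d\theta^2},\qquad C\equiv\cos^3\psi .
\end{equation}
In this section $\theta$ is constant, as in \cite{ccnr}, and negative $\psi$ stands for $\theta\to\theta+\pi$. Let a dot denote the derivative with respect to Euclidean arc length $s$ in the $(r,\psi)$ plane. The equation of motion is
\begin{equation}\label{eom}
\dot r=\cos\alpha,\qquad\dot\psi=\sin\alpha,\qquad\dot\alpha=-h\sin\alpha-3\tan\psi\cos\alpha .
\end{equation}
For a graph $\psi(r)$ it reads
\begin{equation}\label{graph}
\psi''+(1+\psi'^2)(h\psi'+3\tan\psi)=0 .
\end{equation}
We will often use
\begin{equation}\label{E}
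E=C\cos\alpha,\qquad\dot E=hC\sin^2\alpha .
\end{equation}

Suppose that $r\ge0$ and $E\ge0$ at some point, and that they are not both zero. Afterwards $E$ is positive and non-decreasing. The solution is therefore a graph of bounded slope that stays away from the poles $\psi=\pm\pi/2$ and extends to $r=\infty$. Since $E'=hE\tan^2\alpha$ and $E\le1$, the function $\tan^2\alpha$ is integrable at infinity. Its derivative is bounded, so $\alpha\to0$. Convergence of $E$ now gives convergence of $\psi$, and the last equation in \eqref{eom} forces the limit to vanish. Every such solution thus reaches the right boundary with $(\psi,\alpha)\to(0,0)$.

\subsection{Near-Boundary Expansion}\label{sec:exp}

Let $v=f^{-1/2}$. Near $r=\infty$, both $v$ and $h$ are analytic in $z=e^{-r}$. Equation \eqref{graph} is then an analytic autonomous system for $(z,\psi,\alpha)$, with a sink at the origin whose eigenvalues are $-1,-1,-3$. The Poincar\'e--Dulac theorem \cite{arnold} states that near a sink an analytic change of variables removes all non-resonant terms. Here it leaves $z'=-z$, $\xi'=-\xi$ and $\zeta'=-3\zeta+P(z,\xi)$, with $P$ a cubic form. Solving this system and fixing the logarithmic coefficient by substitution in \eqref{graph} gives
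\begin{equation}\label{expansion}
\psi=mv+bv^3-mv^3\log v+O(v^5\log v).
\end{equation}
The logarithm agrees with \cite{holorg,gin}.

The normal form shows that \eqref{expansion} is locally uniform in $(m,b)$ and may be differentiated in $r$, $m$ and $b$. It also shows that $(m,b)$ determines the solution, and that the map from initial data at fixed $r$ to $(m,b)$ is an analytic diffeomorphism onto its image. The coefficient $m$ is the quark mass. At $m=0$ the condensate is proportional to $-2b$ \cite{holorg}.

We call a zero of $\psi$ a \emph{node}. The nodes of a non-trivial solution are simple. At large $r$, locally uniformly in $(m,b)$, \eqref{graph} has the form $\psi''+a_1\psi'+a_0\psi=0$ with $a_1$ near $4$ and $a_0$ near $3$. This equation has the positive supersolution $e^{-2r}$, so at most one node lies in that region. Consequently the number $N$ of nodes beyond a given point is finite. Under a small change of the solution it either stays fixed or increases by one, and it can increase only if $m=0$.

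\subsection{Disconnected Flavor Branes}\label{sec:disc}

A disconnected brane ends smoothly at $\psi=\pi/2$, $r=r_b$. Write it as $r=R(\psi)$ and put $\gamma=-\alpha$. Then
\begin{equation}\label{cap}
\frac{dR}{d\psi}=-\cot\gamma,\qquad\frac{d\gamma}{d\psi}=h(R)-3\tan\psi\cot\gamma .
\end{equation}
In terms of $x=\pi/2-\psi$ and $Y=(R-r_b,\pi/2-\gamma)$, this has the Briot--Bouquet form $x\,dY/dx=\mathcal G(x,Y)$, with $\mathcal G$ analytic and $\mathcal G(0,0)=0$. Such a system has a unique analytic solution with $Y(0)=0$ provided that no eigenvalue of $\partial_Y\mathcal G(0,0)$ is a positive integer \cite{bb}. Here the eigenvalues are $0$ and $-3$. The series converges locally uniformly in $r_b$, so the solution is analytic in $r_b$. It begins with
\begin{equation}\label{capseries}
\pi/2-\gamma=\tfrac14h(r_b)\,x+O(x^3).
\end{equation}

If $r_b>0$ the brane reaches the right boundary, and if $r_b<0$ it reaches the left one. If $r_b=0$ it is the $AdS_4\times S^4$ solution $r\equiv0$, which reaches neither. We take $r_b>0$. By \eqref{eom}, $\alpha$ cannot return to zero while $\psi>0$. So $R(\psi)$ is defined on all of $(0,\pi/2]$, and the brane is nodeless exactly when $R\to\infty$ as $\psi\to0$.

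Now compare two branes with $r_b<\tilde r_b$. By \eqref{convex} and \eqref{capseries}, $\tilde\gamma<\gamma$ near the pole, and $\tilde R-R$ grows as $\psi$ decreases for as long as this holds. At a first point of equality we would have $d(\gamma-\tilde\gamma)/d\psi=h(R)-h(\tilde R)<0$, which is the wrong sign. Therefore
\begin{equation}\label{order}
\tilde\gamma<\gamma,\qquad\tilde R-R\ge\tilde r_b-r_b\qquad(0<\psi<\pi/2).
\end{equation}
If the first brane is nodeless, so is the second, and \eqref{expansion} gives $\tilde m\ge e^{\tilde r_b-r_b}m\ge0$.

Two nodeless branes cannot both be massless. If they were, then $\gamma$ and $\tilde\gamma$ would both be asymptotic to $3\psi$. For small $\psi$, the difference $\delta=\gamma-\tilde\gamma>0$ would obey
\begin{equation}
\frac{d\delta}{d\psi}\le\frac{3\tan\psi\,\sin\delta}{\sin\gamma\,\sin\tilde\gamma}\le\frac{\delta}{2\psi}.
\end{equation}
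Then $\delta/\sqrt\psi$ would be bounded below by a positive constant as $\psi\to0$, contradicting $\delta<\gamma$.

Nodeless branes do exist. If $h(r_b)>7/2$, then \eqref{capseries} gives $\tan\gamma<2\tan\psi$ near the pole. The curve $\tan\gamma=2\tan\psi$ has slope $d\gamma/d\psi\le2$, whereas a solution meeting it has slope $h-3/2>2$. The inequality therefore persists as $\psi$ decreases. Thus $-\psi'<2\tan\psi$, which excludes both a node and the massless falloff.

The next subsection shows independently that branes with small $r_b$ have nodes. Having a node is an open condition, so the nodeless branes form an interval $r_b\ge r_c$ with $r_c>0$. Since $N$ jumps at $r_c$, the mass vanishes there. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For every $m\ge0$ there is exactly one nodeless disconnected brane with $\psi>0$ and mass $m$. Along this branch $m$ and $b$ are analytic in $r_b\in[r_c,\infty)$, and $dm/dr_b\ge m$. The massless brane, at $r_b=r_c$, has $b>0$. The branch smoothly foliates the region to the right of the massless brane.}

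\medskip
The last statement follows from \eqref{order}, which gives $\partial R/\partial r_b\ge1$.

\subsection{Branes Near the Throat}\label{sec:throat}

A brane with small $r$ and $E$ runs from pole to pole close to the solution $r\equiv0$, and it turns around near each pole in a narrow neck. We control this motion through the map from one node to the next. Let
\begin{equation}
\eta=r+E .
\end{equation}
Below, $K$ and the constants implicit in $\lesssim$ and $\asymp$ depend only on $c_0$. Fix $H$ such that $h(r)\le Hr$ for $r\ge0$. Where $\psi$ is monotone we set $d\ell=|d\psi|$, and then
\begin{equation}\label{rE}
\frac{dr}{d\ell}=\frac{E}{\sqrt{C^2-E^2}},\qquad\frac{dE}{d\ell}=h\sqrt{C^2-E^2}.
\end{equation}
Define $\psi_e$ by $\cos^3\psi_e=e$. Rescaling $\pi/2-\psi$ by $e^{1/3}$ shows that, for small $e$,
\begin{equation}
I(e)\equiv\int_0^{\psi_e}\frac{e\,d\psi}{\sqrt{C^2-e^2}}\asymp e^{1/3}.
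\end{equation}

\subsubsection{The size of one step}

Start at any point with $r,E\ge0$ and small $\eta>0$, possibly the endpoint of a disconnected brane. We claim that there is a next node, and that the value $\hat\eta$ there satisfies
\begin{equation}\label{step}
\hat\eta\le K\eta^{1/3}\ \text{ always},\qquad\hat\eta\ge K^{-1}\eta^{1/3}\ \text{ if the starting point is a node.}
\end{equation}
By symmetry we may take $\psi\ge0$ along the arc.

Suppose first that $\psi$ is rising. Then $\alpha'\le-3\psi$ and $\psi'\ge\alpha$, so $\arctan(\sqrt3\psi/\alpha)$ grows with $r$ at a rate of at least $\sqrt3$. The neck, where $\alpha=0$, is therefore reached within arc length $\pi/(2\sqrt3)+\pi/2<3$. Put $G(\psi)=H\int_\psi^{\pi/2}C\,d\psi\le2HC$. On the rising arc,
\begin{equation}
\frac{d}{ds}(E+rG)=hC\sin^2\alpha-HrC\sin\alpha+G\cos\alpha\le2HE .
\end{equation}
So the value $e$ of $E$ at the neck obeys $e\lesssim\eta$. Since $E\le e$ on this arc, $r$ increases by at most $I(e)\lesssim\eta^{1/3}$.

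Whether or not there was a rising arc, the falling arc thus starts with $E=e\lesssim\eta$ and $r\lesssim\eta^{1/3}$. For small $e$,
\begin{equation}
\int_\psi^{\psi_e}C\,d\psi\le3(C-e).
\end{equation}
For $\psi\ge\pi/4$ this follows from $-dC/d\psi\ge3C$. For $\psi\le\pi/4$ it follows from $C-e\ge1/4$ and $\int_0^{\pi/2}C\,d\psi=2/3$. Hence $E-e\le3Hr(C-e)$. As long as $6Hr\le1$, we have $C^2-E^2\ge(C^2-e^2)/2$, and so
\begin{equation}
\frac{dr}{d\ell}\le\frac{\sqrt2\,e}{\sqrt{C^2-e^2}}+3\sqrt2\,Hr .
\end{equation}
Gronwall's inequality gives $r\lesssim\eta^{1/3}$, so the condition $6Hr\le1$ holds all the way to $\psi=0$. There $E\le e+3Hr\lesssim\eta^{1/3}$. This is the upper bound in \eqref{step}.

If the starting point is a node $(r_i,E_i)$, then $e\ge E_i$, and also $e\ge h(r_i)\int_0^{\psi_e}\sqrt{C^2-e^2}\,d\psi\gtrsim r_i$. So $e\gtrsim\eta$. On the falling arc $E\ge e$, so $r$ increases by at least $I(e)$. This is the lower bound.

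For small $\epsilon$ we therefore have a next-node map $\Phi$ on the triangle
\begin{equation}
T=\{(r,E):\ r\ge0,\ E\ge0,\ \eta\le\epsilon\},\qquad\Phi(0)\equiv0 .
\end{equation}
It is continuous and injective, it is smooth away from the origin, and it at least doubles $\eta$. The momentum conjugate to $r$ is $wE$, so $\Phi$ preserves the area form $w\,dr\wedge dE$.

\subsubsection{Monotonicity}

We next show that, for small $\epsilon$, all four entries of the Jacobian of $\Phi$ are positive. Linearizing \eqref{rE} at fixed $\psi$ gives
\begin{equation}\label{lin}
\frac{d\,\delta r}{d\ell}=\frac{C^2}{(C^2-E^2)^{3/2}}\,\delta E,\qquad\frac{d(w\,\delta E)}{d\ell}=wh'\sqrt{C^2-E^2}\;\delta r .
\end{equation}
Both coefficients are positive, so the transfer matrix along a monotone arc has positive entries. It remains to cross the neck.

Let $a\asymp\eta^{1/3}$ be the value of $x=\pi/2-\psi$ at the neck, and consider the window $x\le La$ with $L$ fixed. Measure lengths in units of $a$, and set $X=x/a$ and $Z=E/a^3$. As $a\to0$, the system \eqref{eom} converges smoothly on the window to the catenoid equation $\dot\alpha=-3\cos\alpha/X$. This conserves $Z=X^3\cos\alpha$ and advances the rescaled $r$ by
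\begin{equation}
\tau(Z)=2Z^{1/3}\int_1^{LZ^{-1/3}}\frac{dy}{\sqrt{y^6-1}},\qquad
\frac{d\tau}{dZ}\bigg|_{Z=1}=\frac23\left[\int_1^L\frac{dy}{\sqrt{y^6-1}}-\frac{L}{\sqrt{L^6-1}}\right].
\end{equation}
Choose $L$ so large that this derivative is positive. Then three entries of the rescaled transfer matrix across the window have positive limits.

The fourth entry is the outgoing $\delta E$ produced by incoming $(\delta r,\delta E)=(1,0)$. The normal displacement $u=\delta r\sin\alpha$ is regular through the neck, and so is $\delta E$. The second equation in \eqref{lin} becomes $d(w\,\delta E)/ds=wh'Cu\sin\alpha$. As $a\to0$ this variation tends to a translation of the catenoid, so $u\to\sin\alpha$ uniformly on the window. Since $h'(0)>0$, the integral over the window is positive for small $a$. This proves the claim.

\subsubsection{The invariant curve}

We now apply Hadamard's graph transform. Let $T_0=T$ and $T_{k+1}=T\cap\Phi(T_k)$, so that $T_k$ is the set of points with $k$ predecessors in $T$. Call a curve increasing if $r$ and $E$ are both non-decreasing along it. On such a curve $E-r$ is a 1-Lipschitz function of $\eta$.

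The set $T_0$ is the region between two increasing curves that run from the origin to $\eta=\epsilon$. The map $\Phi$ is a homeomorphism onto its image, it sends increasing curves to increasing curves, and it sends the side $\eta=\epsilon$ out of $T$. By induction, each $T_k$ is again the region between two such curves.

These regions are nested. Their areas tend to zero, because $\Phi^{-k}(T_k)\subset\{\eta\le2^{-k}\epsilon\}$ and $\Phi$ preserves area. The two Lipschitz boundaries therefore converge uniformly to a single curve $\Lambda=\bigcap_kT_k$, parametrized by $\eta\in[0,\epsilon]$. A solution through a point of $\Lambda\setminus\{0\}$, followed inward, has infinitely many nodes accumulating at the throat. It is neither continuous nor disconnected.

For $p\in T\setminus\{0\}$, let $B(p)=(m,b)$ be the boundary data of the solution that crosses $\psi=0$ upward at $p$. Then $B$ is continuous and $B(\Phi p)=-B(p)$. Since $(m,b)$ determines the solution, $B(p)=B(\tilde p)$ only if $p$ and $\tilde p$ differ by an even power of $\Phi$. The map $\Phi^{-2}$ moves the arc $\Lambda\setminus\{0\}$ monotonically toward the origin, so the quotient of the arc by this map is a circle. Hence
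\begin{equation}
\Gamma=B(\Lambda\setminus\{0\})
\end{equation}
is a simple closed curve in the $(m,b)$ plane, and $\Gamma=-\Gamma$. It has two further properties.

(i) If $p\to0$, the distance from $B(p)$ to $\Gamma$ tends to zero. To see this, choose $\eta_1>0$ with $K\eta_1^{1/3}\le\epsilon$. By \eqref{step}, every orbit in $T\setminus\{0\}$ visits the compact set $T^*=T\cap\{\eta\ge\eta_1\}$. The number $k$ of steps it needs diverges as $p\to0$. It arrives in $T_k$, hence close to $\Lambda$, and $B$ is uniformly continuous on $T^*$. The same argument shows that $B$ is bounded.

(ii) If $p(t)\to0$ along a continuous path as $t\to0$, then every point of $\Gamma$ is a limit point of $B(p(t))$. Indeed, fix $\lambda\in\Lambda\setminus\{0\}$ and a large even $k$. For very small $t$, the point $\Phi^kp(t)$ has a smaller $\eta$ than $\lambda$. At any fixed $t$, the orbit leaves $T$ in a number of steps that does not depend on $k$. By continuity there are $t_k\to0$ for which $\Phi^kp(t_k)\in T_k$ has the same $\eta$ as $\lambda$. These points tend to $\lambda$, so $B(p(t_k))\to B(\lambda)$.

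\subsection{Continuous Flavor Branes and the Mass Cap}\label{sec:cont}

A solution joining the two boundaries must cross $r=0$. It does so transversally, because $r\equiv0$ is itself a solution. Conversely, by the discussion after \eqref{E}, every transversal crossing extends to a graph joining the boundaries. The continuous branes are therefore parametrized exactly by the open square $|\psi(0)|,|\alpha(0)|<\pi/2$.

Let $\mathcal D$ be the set of their data $(m,b)$ at the right boundary. It is open and connected, it contains the origin, and it is disjoint from $\Gamma$. The part of the square with $E(0)\ge\eta_1$ is compact. On the rest, the first node at $r>0$ lies in $T$, where $B$ is bounded. Hence $\mathcal D$ is bounded. Toward the edge of the square $E(0)\to0$, so \eqref{step} and (i) give $\partial\mathcal D\subset\Gamma$. By the Jordan curve theorem, $\mathcal D$ is the interior of $\Gamma$.

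Its area follows from Liouville's theorem, with $r$ as time and $\Pi=wC\sin\alpha$ as the momentum conjugate to $\psi$. At $r=0$ the square is the region $|\Pi|<w(0)\cos^3\psi$, of area $8w(0)/3$. At large $r$, \eqref{expansion} gives $|\partial(\psi,\Pi)/\partial(m,b)|\to2e^{\phi(\infty)}$. The area of $\mathcal D$ is the ratio of these two numbers.

Properties (i) and (ii) apply to the continuous branes with $\alpha(0)=0$ as $\psi(0)\to\pm\pi/2$. They also apply to the disconnected branes as $r_b\to0$, whose first node has $r_b\le\eta\le Kr_b^{1/3}$. The disconnected branes are distinct from the solutions in $\mathcal D\cup\Gamma$, so their data lie outside $\Gamma$.

Finally we count the nodes of a disconnected brane. By \eqref{step}, successive nodes in $T$ satisfy $\log(1/\eta^{(j)})=3^{-j}\log(1/\eta^{(0)})+O(1)$. Each step at least doubles $\eta$, and the number of nodes after the orbit reaches $T^*$ is bounded by compactness. Thus
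\begin{equation}\label{count}
N(r_b)=\log_3\log(1/r_b)+O(1)\qquad(r_b\to0).
\end{equation}
Let $r_n$ be the infimum of those $r$ for which $N\le n$ on $[r,\infty)$. It is positive by \eqref{count}. The jump rule of section \ref{sec:exp} gives $N(r_n)=n$ and $m(r_n)=0$.

\medskip\noindent\textbf{Result 2.} \emph{For each $c_0$ there is a simple closed curve $\Gamma=-\Gamma$ in the $(m,b)$ plane with the following properties. Write $m_*=\max_\Gamma m$, so that $0<m_*<\infty$.}
\begin{enumerate}
\item[(a)] \emph{The continuous branes with constant $\theta$ correspond one-to-one to the points inside $\Gamma$. Their masses at the right boundary fill exactly the interval $(-m_*,m_*)$. The enclosed area is}
\begin{equation}
\mathrm{Area}(\mathcal D)=\tfrac43\,f(0)^2\,e^{\phi(0)-\phi(\infty)},
\end{equation}
\emph{which equals $4/3$ in undeformed AdS.}
\item[(b)] \emph{The continuous branes with $\psi'(0)=0$ approach $\Gamma$ from inside as $\psi(0)\to\pm\pi/2$. The disconnected branes approach it from outside as $r_b\to0$. In each case the limit set is all of $\Gamma$, so each family takes every mass in $(-m_*,m_*)$ infinitely often.}
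\item[(c)] \emph{For every $n\ge0$ there is a massless disconnected brane with $b\ne0$ and exactly $n$ nodes. Its endpoint satisfies $\log(1/r_n)\asymp3^n$ for large $n$.}
\end{enumerate}

This accounts for several observations in \cite{ccnr}. The value $0.551$ is a numerical estimate of $m_*$ at $c_0=0$. Symmetric and asymmetric branes have the same cap by (a) and (b). The two arms of the symmetric family nearly overlap because both approach $\Gamma$.

The limit point reported for disconnected branes comes from the regulator. Those integrations start at $\psi=\pi/2-10^{-3}$ with slope $-10^3$. As the starting radius tends to zero, these data converge to a point of our open square, so the computed curve converges to one particular continuous brane.

The tower in (c) also differs from the familiar self-similar spirals of probe branes, such as that of \cite{filevspiral}. There the spacing is geometric and the spiral shrinks to a point. Here the spacing is doubly exponential, and the condensates stay bounded away from zero.

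\section{On the Absence of a Phase Transition}\label{sec:ground}

We now compare actions. In this section $\theta$ may vary, and $0\le\psi\le\pi/2$. Fix the moduli $m_L,m_R\ge0$ of the two quark masses.

A \emph{configuration} $\mathcal C$ is either a piecewise smooth curve joining the two boundaries, or a pair of such curves, each joining one boundary to the pole. It need not solve the equation of motion. Near each boundary we require it to be a graph with $\psi=mv-mv^3\log v+O(v^3)$, where $m$ is $m_L$ or $m_R$. We join the members of a pair by a segment along $\psi=\pi/2$, which costs no action. Every configuration is then a single curve, oriented from left to right.

Let $\mathcal C_0$ be the pair of nodeless branes from Result 1, and let $S_\rho$ be the action \eqref{action} in the region $|r|\le\rho$. Among the counterterms of \cite{holorg}, only $\frac12w\psi^2$ distinguishes configurations with equal masses. The others are independent of $\psi$, or are of order $v^{-2}\psi^2\log v$ or $v^{-4}\psi^4$, and their differences vanish at the boundary. The difference of free energies is therefore
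\begin{equation}\label{DF}
\Delta F=\lim_{\rho\to\infty}\Big[S_\rho(\mathcal C)-S_\rho(\mathcal C_0)+\tfrac12\sum_{r=\pm\rho}w\,\big(\psi_{\mathcal C}^2-\psi_{\mathcal C_0}^2\big)\Big].
\end{equation}

We bound it by a foliation argument in the manner of \cite{bdg}, using a subcalibration as in \cite{dpp}. For an angle field $\gamma(r,\psi)$ define
\begin{equation}
\omega=wC\,(\cos\gamma\,dr-\sin\gamma\,d\psi).
\end{equation}
The action of any curve is at least $\int\omega$. Equality holds when $\theta$ is constant and the curve points along $(\cos\gamma,-\sin\gamma)$. Moreover $d\omega=wC\,\mathcal K\,dr\wedge d\psi$, where
\begin{equation}\label{K}
\mathcal K=3\tan\psi\cos\gamma-h\sin\gamma-\cos\gamma\,\partial_r\gamma+\sin\gamma\,\partial_\psi\gamma .
\end{equation}
By \eqref{eom}, $\mathcal K$ vanishes wherever the field is tangent to a foliation by solutions. Result 1 supplies such foliations on the far left and the far right. The task is to fill the gap between them with a field that has $\mathcal K>0$.

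\subsection{An Elementary Inequality}

Let $g(\psi)=\sin\psi/\cos^{2/3}\psi$ and $g_\psi=dg/d\psi$. We claim that for $0<\psi<\pi/2$ and $|\gamma|<\pi/2$,
\begin{equation}\label{ineq}
J\equiv3g\tan\psi\cos\gamma+\sin^2\gamma\Big(\frac{g_\psi}{\cos\gamma}-1\Big)-3g^2>0 .
\end{equation}
Rearranging gives
\begin{equation}
J=(\cos\gamma-\cos\psi)^2+U\cos\gamma+\frac{g_\psi}{\cos\gamma}-V,
\end{equation}
where $U=3g\tan\psi-g_\psi+2\cos\psi$ and $V=1+\cos^2\psi+3g^2$. In terms of $y=\cos^{2/3}\psi\in(0,1)$,
\begin{equation}
g_\psi=\frac{2+y^3}{3y^{5/2}},\qquad U=\frac{7-10y^3+6y^4}{3y^{5/2}},\qquad V=\frac{3+y^2-3y^3+y^5}{y^2}.
\end{equation}
The numerator of $U$ decreases from $7$ to $3$, so $U>0$ and $J\ge2\sqrt{Ug_\psi}-V$. Multiplying out,
\begin{equation}
9y^5\,(4Ug_\psi-V^2)=(1-y)^3\,\big(56+87y+93y^2-32y^3-78y^4-54y^5+27y^7+9y^8\big).
\end{equation}
The last factor is positive on $(0,1)$ because $87+93>32+78+54$. This proves \eqref{ineq}.

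\subsection{Construction of the Field}

Let $r=R_R(\psi)>0$ and $r=R_L(\psi)<0$ be the two massless nodeless branes. With our orientation their angles satisfy $\gamma_R(\psi)>0>\gamma_L(\psi)$. In the regions $r\ge R_R$ and $r\le R_L$ we take $\gamma$ tangent to the foliations of Result 1, so that $\mathcal K=0$. In the middle region $\mathcal M=\{R_L<r<R_R\}$ we set
\begin{equation}\label{field}
\sin\gamma=\min\Big\{\sin\gamma_R(\psi),\ \max\big\{\sin\gamma_L(\psi),\ q(r)\,g(\psi)\big\}\Big\},
\end{equation}
with $q$ as in \eqref{riccati}. Using \eqref{cap}, \eqref{riccati} and \eqref{K}, the three branches give
\begin{equation}
\mathcal K=\big[h(R_R)-h(r)\big]\sin\gamma_R,\qquad
\mathcal K=\big[h(R_L)-h(r)\big]\sin\gamma_L,\qquad
\mathcal K=\frac Jg+\frac{g\,\phi'^2}{8}.
\end{equation}
The first two are positive by \eqref{convex}, and the third by \eqref{ineq}. So $\mathcal K>0$ almost everywhere in $\mathcal M$.

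We must check that the field is continuous across the massless branes. Along the right one, regard $p=\sin\gamma_R/g$ as a function of $r$. The equation of motion gives $p'=p^2-hp+3+J/g^2$. Subtracting \eqref{riccati},
\begin{equation}
(p-q)'>(p+q-h)(p-q).
\end{equation}
As $r\to\infty$, both $p$ and $q$ tend to $3$, and $p+q-h\to2$. If $p\ge q$ anywhere, then $p-q$ would become positive and grow exponentially, which is impossible. Hence $\sin\gamma_R<qg$ on the brane, and \eqref{field} reduces there to $\gamma=\gamma_R$. The left side follows by reflection.

The form $\omega$ is thus locally Lipschitz for $0<\psi<\pi/2$. It extends continuously to $w\,dr$ at $\psi=0$ and to zero at $\psi=\pi/2$. Stokes' theorem applies on closed substrips, and it extends to the full strip by monotone convergence.

\subsection{Comparison of Free Energies}

Erasing loops from the projection of $\mathcal C$ to the $(r,\psi)$ strip cannot raise its action, and it lowers the action unless the loops cost nothing. We may therefore assume that the projection is simple. Let $\mathcal M_{\mathcal C}$ be the part of $\mathcal M$ above it, that is, on the side of the pole.

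Form a closed contour from $\mathcal C$, the reverse of $\mathcal C_0$, and two segments at $r=\pm\rho$. All of $\mathcal M$ lies below $\mathcal C_0$. So, within $|r|<\rho$, the contour has winding number one on $\mathcal M_{\mathcal C}$ and zero on the rest of $\mathcal M$. Outside $\mathcal M$ we have $d\omega=0$. Since $S_\rho(\mathcal C_0)=\int_{\mathcal C_0}\omega$, the bracket in \eqref{DF} equals
\begin{equation}\label{stokes}
\Big[S_\rho(\mathcal C)-\int_{\mathcal C}\omega\Big]+\int_{\mathcal M_{\mathcal C}}d\omega
+\sum_\pm\int_{\psi_{\mathcal C}}^{\psi_{\mathcal C_0}}w\,(\pm C\sin\gamma-\psi)\,d\psi\,\Big|_{r=\pm\rho},
\end{equation}
where the first two integrals are restricted to $|r|\le\rho$.

Each integral in the sum runs over an interval of length $O(v^3)$, and $w=O(v^{-4})$. If $m>0$, the interval lies between the leaves of masses $m/2$ and $2m$, where \eqref{expansion} gives $\pm C\sin\gamma-\psi=O(v^3\log v)$. If $m=0$, then $\psi=O(v^3)$ on the interval. Also $\gamma_L\le\gamma\le\gamma_R$ by \eqref{order} and \eqref{field}, so $\gamma=O(v^3)$. In either case the sum tends to zero.

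The first two terms of \eqref{stokes} are non-negative and non-decreasing in $\rho$. Hence $\Delta F$ exists in $[0,\infty]$. If it vanishes, then $\mathcal M_{\mathcal C}$ has zero area, so $\mathcal C$ can cross the middle region only along the pole. Elsewhere it must follow leaves at constant $\theta$, and the masses select the leaves of $\mathcal C_0$.

\medskip\noindent\textbf{Result 3.} \emph{For every $c_0^2<81/32$ and all $m_L,m_R\ge0$, the pair of nodeless disconnected branes is the unique minimizer of the free energy among all configurations, up to the constant value of $\theta$ on each brane. In particular, every continuous brane has strictly higher free energy. The minimizer depends analytically on each non-zero mass, so there is no phase transition. At zero mass it has a non-zero condensate, and it lies below the chirally symmetric brane $\psi\equiv0$ by $\int_{\mathcal M}d\omega>0$.}

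\section{Effects of the Janus Deformation}

The results above hold for all $c_0$, but two features depend on it.

First, the throat moves away from the minimum of the warp factor. Setting $h=0$ in \eqref{bg} gives
\begin{equation}
f(0)^3\,\big(f(0)-1\big)=c_0^2/48,
\end{equation}
with $A'$ and $\phi'$ of opposite signs. The throat is thus on the weakly coupled side. Disconnected branes from the strongly coupled boundary can pass the center $\mu=0$, but not the throat.

Second, the spectrum of the chirally symmetric brane changes. A fluctuation $\chi(r)$ of $\psi$ with $AdS_4$ mass $M$ obeys $-(w\chi')'-3w\chi=M^2w\chi/f$. By \eqref{riccati}, for $\chi$ with the normalizable falloff,
\begin{equation}
\int w\,(\chi'^2-3\chi^2)\,dr=\int w\,(\chi'+q\chi)^2\,dr-\frac18\int w\,\phi'^2\chi^2\,dr .
\end{equation}
The first term on the right vanishes for $\chi=e^{-\phi/2}f^{-3/2}$. At $c_0=0$ this is the massless mode found in \cite{gin}. For $c_0\neq0$, the variational principle and \eqref{bgbounds} show that the lowest eigenvalue satisfies
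\begin{equation}\label{M2}
-\frac34<-\frac{c_0^2}{8f_0^3}\le M^2<0 .
\end{equation}
This is always above the Breitenlohner--Freedman bound $-9/4$ \cite{bf}.

\section{Implications for the Dual Theory}

The lowest mode is dual to a quark mass term localized on the interface, of dimension $\Delta=\frac32+\sqrt{\frac94+M^2}$. It is marginal in undeformed AdS. By \eqref{M2}, any jump in the coupling makes it relevant.

Reference \cite{ccnr} associates continuous branes with transparent boundary conditions for the quarks, and disconnected branes with reflecting ones. In that language, Result 3 says that a reflecting condition always has the lowest free energy. At zero mass the phase of the condensate on each side is then a modulus of the boundary condition.

It is natural to guess that the localized mass term drives a flow from the transparent interface to this reflecting one. That would be a flavor-sector analogue of the factorization of pinning defects studied by Popov and Wang \cite{pw}. We have not constructed such a flow, and none of our results depends on this interpretation.

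\section{Conclusion}

For AdS-sliced D7 branes in AdS and in Janus, the ground state is a unique pair of disconnected branes at every mass, and it breaks chiral symmetry at zero mass. The remaining features seen numerically are governed by one closed curve $\Gamma$, made of solutions with infinitely many necks. It bounds the continuous branes, which gives the mass cap, and it is the limit set of the disconnected ones.

Our analysis is restricted to the probe limit, to $AdS_4\times S^3$ symmetry and to vanishing worldvolume flux. Result 2 also assumes constant $\theta$, while Result 3 does not. We have characterized $m_*$ and $r_c$ but have not found them in closed form. It would be interesting to know how the picture changes when the flux of \cite{kru} is turned on.

\end{document}
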